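\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\gF}{g_{\mathrm{Fuchsian}}}

\title{A short proof of metric domination and negative curvature for cyclic and subcyclic Hitchin representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Higgs bundle in the Hitchin component given by a single differential $q_n$ or $q_{n-1}$ determines an equivariant minimal surface in the symmetric space. Dai and Li proved that its pullback metric dominates the Fuchsian metric, with rigidity at a single point, and that it is nowhere tangent to a flat. We prove both theorems in full by one short argument. At the largest ratio in a suitable family, the scalar strong maximum principle forces that ratio to be constant, and the degrees of the line bundles rule this out. No induction and no maximum principle for systems is needed.
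\end{abstract}
\maketitle

\section{Introduction}
Let $\Sigma$ be a closed connected Riemann surface of genus at least $2$, with canonical bundle $K$. Hitchin \cite{H92} parametrized a component of the representation variety of $\pi_1(\Sigma)$ in $PSL(n,\mathbb R)$ by holomorphic differentials $(q_2,\dots,q_n)$. Each tuple defines a Higgs field $\phi$ on
\[
E=K^{\frac{n-1}{2}}\oplus K^{\frac{n-3}{2}}\oplus\cdots\oplus K^{\frac{1-n}{2}}.
\]
The Hermitian metric $h$ solving the Hitchin equation
\begin{equation}\label{hitchin}
F^{\nabla^h}+[\phi,\phi^{*_h}]=0
\end{equation}
gives an equivariant harmonic map $f$ from $\widetilde\Sigma$ to the symmetric space $N=SL(n,\mathbb C)/SU(n)$.

Following Dai and Li \cite{DL1}, we consider two families of Higgs fields:
\[
q_n\text{ case: }
\begin{pmatrix}
0&&&&q\\ 1&0&&&\\ &1&\ddots&&\\ &&\ddots&0&\\ &&&1&0
\end{pmatrix},
\qquad
q_{n-1}\text{ case: }
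\begin{pmatrix}
0&&&q&0\\ 1&0&&&q\\ &1&\ddots&&\\ &&\ddots&0&\\ &&&1&0
\end{pmatrix}.
\]
In the first, $q\in H^0(K^n)$ and $n\geq3$. In the second, $q\in H^0(K^{n-1})$ and $n\geq4$. In both, $f$ is a minimal immersion. Our goal is to simplify the proofs of the two main theorems on this immersion, Theorems 1.1 and 1.4 of \cite{DL1}.
\medskip

$\bullet$ \textbf{Metric Domination.} Let $g_f$ be the pullback metric of $f$, and let $g_0$ be the conformal hyperbolic metric on $\Sigma$.

\begin{thm}[Dai--Li]\label{dom}
In the $q_n$ and $q_{n-1}$ cases,
\[
g_f\geq \gF=\tfrac16(n^4-n^2)g_0 .
\]
Equality at a single point forces $q\equiv0$, which is the base Fuchsian point.
\end{thm}

The proof in \cite{DL1} takes a separate minimum point for each term of $g_f$. It combines the resulting inequalities by a downward and an upward recursion, and then treats rigidity. In the $q_n$ case the theorem also follows from the monotonicity theorem of \cite{DL2}, which rests on a maximum principle for systems. Li \cite{Li} extended it to the whole Hitchin component. She maximizes over the index and the point simultaneously, as we do, but her unknowns are the partial determinants of $h$, whose bounds must then be converted into a bound for $g_f$. We do not recover her extension. For the two families, we obtain the strict bound for each term of $g_f$ from a single line of computation, \eqref{key1}.
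\medskip

$\bullet$ \textbf{Negative Curvature.} In both cases $h$ is diagonal. We write $h_k$ for its restriction to $K^{\frac{n+1-2k}{2}}$.

\begin{thm}[Dai--Li]\label{neg}
In the $q_n$ and $q_{n-1}$ cases, the following hold at every point.\\
(1) Neither $F^{\nabla^h}$ nor $[\phi,\phi^{*_h}]$ vanishes.\\
(2) The tangent plane $\sigma$ of $f$ has sectional curvature $K_N(\sigma)<0$. In particular, $f$ is not tangent to a flat of $N$.\\
(3) For $1\leq k\leq n$, the Chern form $\sqrt{-1}\,\bar\partial\partial\log h_k$ is positive, zero or negative according as $n+1-2k$ is positive, zero or negative.
\end{thm}

\begin{cor}[Dai--Li]\label{cor}
In the $q_n$ and $q_{n-1}$ cases, $g_f$ has negative curvature everywhere.
\end{cor}

The difficulty in Theorem \ref{neg} is a chain of inequalities $b_0<b_1<\dots<b_{\lfloor n/2\rfloor}$ between terms of the Hitchin equation. In \cite[Lemmas 5.3 and 5.4]{DL1} it comes from a nonlinear recursion between the maxima of the consecutive ratios $b_{k-1}/b_k$. The simplest proof we know of is the later one of Dai and Li \cite{DL2}, for the $q_n$ case. It writes the equations for the logarithms of these ratios as a linear system with variable coefficients. It then applies a maximum principle for cooperative, column diagonally dominant, fully coupled systems with singularities \cite[Lemma 3.1]{DL2}, which is proved by studying the sums of the unknowns over all subsets of indices. Sagman and To\v{s}i\'c \cite{ST} use the same principle for other Lie groups. Li and Mochizuki \cite{LM} extend the $q_n$ chain to non-compact surfaces.

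We maximize $b_i/b_j$ over \emph{all} pairs $i<j$. If the maximum $M$ is at least $1$, then at a maximizing pair each of the four differences occurring in the equations for $b_i$ and $b_j$ is at most $Mb_j-b_i$. Therefore
\[
\Delta\log(b_j/b_i)\leq4\,(Mb_j-b_i).
\]
The strong maximum principle gives $b_i\equiv Mb_j$. This is impossible, since the integral of $b_j-b_i$ is a positive degree. There is no linear system to set up, and no weak inequality to prove before the strict one. The same step covers both families and both parities of $n$.

\begin{rem}
The closest antecedent of our argument is the proof of \cite[Lemma 3.1]{DL2}, since $\log(b_j/b_i)$ is the sum of the consecutive logarithmic ratios over an interval of indices. Scaling one function until it touches another is the classical sweeping method of Serrin. The chain itself comes from \cite{DL1}. So do the two devices special to the $q_{n-1}$ case: adding the first two terms by convexity, and comparing them through a scalar equation. What we add are the estimates \eqref{key1} and \eqref{key2} at the extremal ratio, and the conclusion by degrees.
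\end{rem}

\textbf{Structure of the article.} Section \ref{pre} lists the standard facts we use and puts the strong maximum principle in a convenient form. Section \ref{eqs} writes the Hitchin equations of both families in one notation. Section \ref{domi} proves Theorem \ref{dom}. Section \ref{shape}, which is independent of Section \ref{domi}, proves Theorem \ref{neg} and Corollary \ref{cor}.

\section{Preliminaries and notations}\label{pre}
We start from the same three facts as \cite{DL1}.
\smallskip

(a) The Higgs bundles above are stable \cite{H92}. Hence \eqref{hitchin} has a unique solution $h$ with $\det h=1$, by Hitchin \cite{H87} and Simpson \cite{S}.

(b) This solution has the form $h=\diag(h_1,\dots,h_n)$ with $h_{n+1-k}=h_k^{-1}$. This follows from uniqueness and the symmetries of $\phi$; see Baraglia \cite{B} for the $q_n$ case and Collier--Li \cite{CL} for the $q_{n-1}$ case.

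(c) Write $\phi=\varphi\,dz$ in a coordinate $z=x+\sqrt{-1}y$, and put $|X|^2=2n\tr(XX^*)$, where $*$ is the $h$-adjoint. The tangent spaces of $N$ along $f$ are identified isometrically with the traceless $h$-Hermitian endomorphisms of $E$, so that
\[
f_*\partial_x=\varphi+\varphi^*,\qquad f_*\partial_y=\sqrt{-1}(\varphi-\varphi^*).
\]
The plane spanned by nonzero orthogonal vectors $Y,Z$ has curvature $-|[Y,Z]|^2/(|Y|^2|Z|^2)$. See, for example, \cite{Li2}.
\smallskip

In both cases $\tr\varphi^2=0$ and $\varphi$ has no zeros. So $f$ is a conformal harmonic immersion, hence minimal, and its Hermitian pullback metric is $g_f=2n\tr(\varphi\varphi^*)\,dz\otimes d\bar z$.

We use the same letters for $g_0$, $h_k$, $q$ and their coefficients in the frames given by powers of $dz$. Put $\Delta=g_0^{-1}\partial_z\partial_{\bar z}$, a positive constant multiple of the Laplace--Beltrami operator. Locally $\Delta\log g_0=1$, and $\Delta\log|q|=0$ where $q\neq0$. We write $\av{u}$ for the mean of a function $u$ on $\Sigma$ with respect to hyperbolic area. Thus $\av{\Delta u}=0$ for every smooth $u$.

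Our estimates use only Hopf's strong maximum principle \cite[Theorem 3.5]{GT}: if a $C^2$ function $u\geq0$ satisfies $\Delta u\leq cu$ with $c\geq0$ continuous, then its zero set is open.

\begin{lem}\label{touch}
Let $A>0$ and $B\geq0$ be smooth functions on $\Sigma$ with $M:=\max_\Sigma B/A>0$. Suppose that, for some constant $C\geq0$,
\[
\Delta\log(A/B)\leq C\,(MA-B)\quad\text{where }B>0.
\]
Then $B\equiv MA$.
\end{lem}
\begin{proof}
The set $\{B=MA\}$ is closed, nonempty and contained in $\{B>0\}$. On the latter set, $u=\log(MA/B)$ is nonnegative and $\Delta u\leq CMA(1-e^{-u})\leq CMA\,u$. So $\{B=MA\}$ is also open, and therefore equals $\Sigma$.
\end{proof}

\section{Rewriting the Hitchin equations in the two cases}\label{eqs}
Define smooth functions on $\Sigma$ by
\[
\kappa_k=-\Delta\log h_k\quad(1\leq k\leq n),\qquad
w_k=\frac{h_{k+1}}{h_kg_0}>0\quad(1\leq k\leq n-1),\qquad w_0=w_n=0.
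\]
The Chern form of $h_k$ is $\kappa_k\,g_0\sqrt{-1}\,dz\wedge d\bar z$. The differential $q$ enters through the following function $Q\geq0$ and sequence $\epsilon=(\epsilon_0,\dots,\epsilon_n)$:
\[
\begin{array}{lll}
q_n\text{ case:}& Q=h_1^2|q|^2/g_0,& \epsilon=(1,0,\dots,0,1);\\[3pt]
q_{n-1}\text{ case:}& Q=h_1h_2|q|^2/g_0,& \epsilon=(2,1,0,\dots,0,1,2).
\end{array}
\]
For $0\leq k\leq n$, put
\[
b_k=w_k+\epsilon_kQ,\qquad c_k=\tfrac12k(n-k).
\]
By (b), $b_{n-k}=b_k$. Also $c_k-c_{k-1}=\frac{n+1-2k}{2}$ and $c_{k-1}+c_{k+1}=2c_k-1$.

The entry $\varphi_{kl}$ has squared norm $|\varphi_{kl}|^2h_k/h_l$. This equals $w_lg_0$ for the entry $1$ in column $l$, and $Qg_0$ for each entry $q$. Summing over the entries gives
\begin{equation}\label{metric}
g_f=2n\Big(\epsilon_0Q+\sum_{k=1}^{n-1}w_k\Big)g_0 .
\end{equation}
For our diagonal metrics, \eqref{hitchin} reads $g_0\kappa_k=(\varphi^*\varphi-\varphi\varphi^*)_{kk}$. The right side is the squared norm of column $k$ minus that of row $k$. In both cases this gives
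\begin{equation}\label{curv}
\kappa_k=b_k-b_{k-1},\qquad 1\leq k\leq n.
\end{equation}
Since $\Delta\log w_k=\kappa_k-\kappa_{k+1}-1$, we get
\begin{equation}\label{toda}
\Delta\log w_k+1=2b_k-b_{k-1}-b_{k+1},\qquad 1\leq k\leq n-1.
\end{equation}
Next, $h_kg_0^{(n+1-2k)/2}$ is a globally defined positive function, so $\av{\kappa_k}=\frac{n+1-2k}{2}=c_k-c_{k-1}$. Summing \eqref{curv} gives the degree formula
\begin{equation}\label{degree}
\av{b_j-b_i}=c_j-c_i,\qquad 0\leq i<j\leq n.
\end{equation}

Finally, suppose $q\equiv0$. The diagonal metric of determinant $1$ with $w_k=c_k$ has each $h_k$ equal to a constant times $g_0^{-(n+1-2k)/2}$. It satisfies \eqref{curv}, so it is $h$ by uniqueness. Hence at the base Fuchsian point
\begin{equation}\label{fuchsian}
b_k=w_k=c_k,\qquad g_f=2n\sum_{k=1}^{n-1}c_k\,g_0=\tfrac16(n^4-n^2)g_0=\gF .
\end{equation}

\section{Domination of the pullback metric}\label{domi}
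By \eqref{metric} and \eqref{fuchsian}, Theorem \ref{dom} follows from its termwise version, which is also due to Dai and Li \cite[Remark 4.2]{DL1}.

\begin{thm}
In the $q_n$ and $q_{n-1}$ cases, if $q\not\equiv0$, then $w_k>c_k$ on $\Sigma$ for $1\leq k\leq n-1$.
\end{thm}
\begin{proof}
Let $M=\max_{1\leq l\leq n-1}\max_\Sigma c_l/w_l$, attained at the index $k$. Suppose $M\geq1$. We have $w_l\geq c_l/M$ for all $0\leq l\leq n$. Both sequences $\epsilon$ satisfy $2\epsilon_k\leq\epsilon_{k-1}+\epsilon_{k+1}$, so \eqref{toda} gives
\begin{equation}\label{key1}
\Delta\log w_k\leq2w_k-w_{k-1}-w_{k+1}-1\leq2w_k-\frac{2c_k-1}{M}-1\leq\frac2M\,(Mw_k-c_k).
\end{equation}
By Lemma \ref{touch}, $w_k\equiv c_k/M\leq c_k$. But \eqref{degree} with $(i,j)=(0,k)$ gives
\[
\av{w_k}=c_k+(\epsilon_0-\epsilon_k)\av{Q}>c_k .
\]
This contradiction shows that $M<1$.
\end{proof}

\section{Shape of the minimal surface inside the symmetric space}\label{shape}
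Put $m=\lfloor n/2\rfloor$. We first deduce the geometric statements from the following chain of inequalities, and then prove the chain.

\begin{lem}\label{chain}
In the $q_n$ and $q_{n-1}$ cases, $b_0<b_1<\dots<b_m$ at every point of $\Sigma$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{neg}]
By Lemma \ref{chain} and \eqref{curv}, $\kappa_k>0$ for $k\leq m$. Since $\kappa_{n+1-k}=-\kappa_k$, this is Part (3). In particular $F^{\nabla^h}$ never vanishes, and \eqref{hitchin} gives Part (1). The vectors $Y=f_*\partial_x$ and $Z=f_*\partial_y$ are orthogonal, and $[Y,Z]=-2\sqrt{-1}\,[\varphi,\varphi^*]\neq0$. Part (2) follows from the curvature formula in (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The second fundamental form $II$ of $f$ is traceless. The Gauss equation therefore gives $K_{g_f}=K_N(\sigma)-\frac12|II|^2<0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chain}]
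By \eqref{fuchsian} we may assume $q\not\equiv0$. Put $r=0$ in the $q_n$ case and $r=1$ in the $q_{n-1}$ case, so that $r<m$.
\smallskip

\emph{Step 1: the equations for $b_r,\dots,b_m$.} For $r<k\leq m$ we have $b_k=w_k$, so \eqref{toda} reads
\begin{equation}\label{inner}
\Delta\log b_k+1=(b_k-b_{k-1})+(b_k-b_{k+1}).
\end{equation}
For the first term, we claim that
\begin{equation}\label{first}
\Delta\log b_r+1\geq(2-r)(b_r-b_{r+1})\quad\text{where }b_r>0.
\end{equation}
In the $q_n$ case this is an equality, because $b_0=Q$ and $\Delta\log Q+1=-2\kappa_1$. In the $q_{n-1}$ case, put $s=\frac12\log(w_1/Q)=-\log(h_1|q|)$ away from the zeros of $q$. Then
\begin{equation}\label{scalar}
\Delta s=\kappa_1=w_1-Q,
\end{equation}
which has the same sign as $s$. Since $b_1=w_1+Q=2h_2|q|g_0^{-1}\cosh s$ and $\log\cosh$ is convex,
\[
\Delta\log b_1+1=-\kappa_2+\Delta\log\cosh s\geq-\kappa_2+\tanh(s)\,\Delta s\geq-\kappa_2=b_1-b_2 .
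\]
As $b_1$ is smooth and positive, \eqref{first} extends over the zeros of $q$ by continuity.
\smallskip

\emph{Step 2: $b_r<\dots<b_m$.} Let
\[
M=\max_{r\leq k<l\leq m}\ \max_\Sigma\ \frac{b_k}{b_l},
\]
attained at the pair $i<j$. Suppose $M\geq1$. Then $b_k\leq Mb_l$ whenever $r\leq k\leq l\leq m$, including when $k=l$. With $D=Mb_j-b_i\geq0$, it follows that on all of $\Sigma$
\begin{align*}
b_k-b_i&\leq Mb_j-b_i=D&&\text{for }r\leq k\leq j,\\
b_j-b_l&\leq b_j-b_i/M\leq D&&\text{for }i\leq l\leq m.
\end{align*}
The second line also holds for $l=m+1$, because $b_{m+1}=b_{n-m-1}$ is either $b_{m-1}$ or $b_m$, and $i\leq m-1$.

The second line and \eqref{inner} give $\Delta\log b_j+1\leq2D$. The first line gives $\Delta\log b_i+1\geq-2D$ where $b_i>0$, by \eqref{inner} if $i>r$ and by \eqref{first} if $i=r$. Subtracting,
\begin{equation}\label{key2}
\Delta\log(b_j/b_i)\leq4\,(Mb_j-b_i)\quad\text{where }b_i>0.
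\end{equation}
By Lemma \ref{touch}, $b_i\equiv Mb_j\geq b_j$. But $\av{b_j-b_i}=c_j-c_i>0$ by \eqref{degree}. Hence $M<1$. This finishes the $q_n$ case.
\smallskip

\emph{Step 3: $b_0<b_1$ in the $q_{n-1}$ case.} This inequality says $Q<w_1$. Suppose $M'=\max_\Sigma Q/w_1\geq1$. By \eqref{scalar}, $\Delta\log(w_1/Q)\leq2(M'w_1-Q)$ where $Q>0$. Lemma \ref{touch} gives $Q\equiv M'w_1\geq w_1$, contradicting $\av{w_1-Q}=\av{b_1-b_0}=c_1>0$.
\end{proof}

\begin{rem}
Written in terms of $h$, Lemma \ref{chain} is exactly Lemmas 5.3 and 5.4 of \cite{DL1}. The comparison with decoupled vortex equations in \cite[Section 6]{DL1} is an application of those inequalities. We do not change that application, and do not repeat it here.
\end{rem}

\end{document}
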